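\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bussproofs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\Gs}{\mathsf{Grz_{Seq}}}
\newcommand{\Gi}{\mathsf{Grz}_\infty}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\impL}{\mathsf{\to_L}}
\newcommand{\impR}{\mathsf{\to_R}}
\newcommand{\E}{\mathcal{E}}

\title{Cut-elimination for non-well-founded proofs\\ in the Grzegorczyk logic via truth values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the cut-elimination theorem of Savateev and Shamkanov for their non-well-founded sequent calculus for $\Grz$. A two-valued valuation of formulas replaces all cut reductions, and the argument still yields a continuous cut-elimination mapping.
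\end{abstract}

\section{Introduction}
\label{s1}
The Grzegorczyk logic $\Grz$ is the modal logic of partial orders with no infinite ascending chain. Savateev and Shamkanov \cite{SS17} found a sequent calculus $\Gi$ for it in which proofs may have infinite branches. They showed that a continuous mapping on these proofs eliminates the cut rule, and deduced cut elimination for the ordinary calculus of $\Grz$.

Their argument has a local and a global part. The local part moves the cuts out of the \emph{main fragment}, a finite initial piece of the proof. It needs five inversion rules and atomic contraction, and reduces each cut by induction on the cut formula, with an inner induction on heights and a case analysis of the last inferences. The global part iterates this step by means of a fixed-point theorem in a space of mappings; see also \cite{SS21}. Sierra Miranda, Studer and Zenger \cite{SSZ} replaced the fixed-point theorem by corecursion, and their method has since been streamlined and applied to other provability logics \cite{SMSa,SMSb}. In these works the local part is still carried out by cut reductions. There are also semantic proofs for other calculi of $\Grz$, ordinary \cite{Avron} and nested \cite{Lyon}, which go through Kripke soundness and completeness.

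We keep the idea of iterating a local step and give a different local step. Call $\Box A$ true when $A$ is true and belongs to a set of formulas closed under the modal inferences of the main fragment. Then the root of the proof is true, a cut being harmless because its formula is either true or false. An induction on the size of the root now builds a new main fragment without cuts. No inversion, contraction, induction on cut formulas, fixed-point theorem or Kripke model is used.

The clause for $\Box$ is a variant of Kleene's slash \cite{Kleene} and of Meyer's metavaluations \cite{Meyer}, where $\Box A$ is true when $A$ is true and provable. The induction is a backward proof search that sets aside the boxed formulas already treated, a familiar device (see, e.g., \cite{Bilkova}). Our contribution is to combine these tools on a single fragment of a non-well-founded proof.

Sections \ref{s2} and \ref{s3} describe the two calculi. Section \ref{s4} proves the main theorem. Section \ref{s5} derives the consequence for the ordinary calculus, and Section \ref{s6} contains closing remarks.

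\section{Preliminaries}
\label{s2}
\emph{Formulas} are built from atoms $p$ and the constant $\bot$ by $\to$ and $\Box$. The letters $\Gamma,\Delta,\Pi,\Sigma$ range over finite multisets of formulas, and a \emph{sequent} has the form $\Gamma\Rightarrow\Delta$. We write $\Box\Pi$ for the result of prefixing $\Box$ to each member of $\Pi$. For a set $T$, the notation $\Pi\subseteq T$ ignores multiplicities.

Both calculi have the rules
\begin{gather*}
\AxiomC{$\Gamma,B\Rightarrow\Delta$}
\AxiomC{$\Gamma\Rightarrow A,\Delta$}
\LeftLabel{$\impL$}
\BinaryInfC{$\Gamma,A\to B\Rightarrow\Delta$}
\DisplayProof\;,\quad
\AxiomC{$\Gamma,A\Rightarrow B,\Delta$}
\LeftLabel{$\impR$}
\UnaryInfC{$\Gamma\Rightarrow A\to B,\Delta$}
\DisplayProof\;,\quad
\AxiomC{$\Gamma,A,\Box A\Rightarrow\Delta$}
\LeftLabel{$\refl$}
\UnaryInfC{$\Gamma,\Box A\Rightarrow\Delta$}
\DisplayProof\;,
\end{gather*}
and either may be extended by
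\begin{gather*}
\AxiomC{$\Gamma\Rightarrow A,\Delta$}
\AxiomC{$\Gamma,A\Rightarrow\Delta$}
\LeftLabel{$\cut$}
\BinaryInfC{$\Gamma\Rightarrow\Delta$}
\DisplayProof\;.
\end{gather*}
The ordinary calculus $\Gs$ has finite proofs, the initial sequents $\Gamma,A\Rightarrow A,\Delta$ and $\Gamma,\bot\Rightarrow\Delta$, and the additional rule
\begin{gather*}
\AxiomC{$\Box\Pi,\Box(A\to\Box A)\Rightarrow A$}
\LeftLabel{$\Box_{\Grz}$}
\UnaryInfC{$\Gamma,\Box\Pi\Rightarrow\Box A,\Delta$}
\DisplayProof\;.
\end{gather*}

\begin{thm}\label{ordinary}
Every sequent provable in $\Gs+\cut$ is provable in $\Gs$.
\end{thm}

This result goes back to Avron \cite{Avron} and, with a syntactic proof, to Borga and Gentilini \cite{BG}. As in \cite{SS17}, it will follow from the theorem on non-well-founded proofs.

\section{Non-well-founded proofs}
\label{s3}
The calculus $\Gi$ has the initial sequents $\Gamma,p\Rightarrow p,\Delta$ and $\Gamma,\bot\Rightarrow\Delta$, the rules $(\impL)$, $(\impR)$, $(\refl)$, and the rule
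\begin{gather*}
\AxiomC{$\Gamma,\Box\Pi\Rightarrow A,\Delta$}
\AxiomC{$\Box\Pi\Rightarrow A$}
\LeftLabel{$\Box$}
\BinaryInfC{$\Gamma,\Box\Pi\Rightarrow\Box A,\Delta$}
\DisplayProof\;.
\end{gather*}
An \emph{$\infty$-proof} is a finite or infinite tree of inferences with initial sequents at its leaves, in which each infinite branch contains infinitely many right premises of $(\Box)$. Cuts are allowed unless we say otherwise, and $\mathcal P$ denotes the set of all $\infty$-proofs in $\Gi+\cut$.

For $n\geqslant1$, the \emph{$n$-fragment} of an $\infty$-proof is obtained by stopping each branch at its $n$th right premise of $(\Box)$, if it has one. That premise is kept as a leaf. By K\"onig's lemma, every $n$-fragment is finite. The $1$-fragment is the \emph{main fragment}, and we call the right premises of $(\Box)$ in it \emph{exits}.

Write $\pi\sim_n\tau$ if $n=0$ or the $n$-fragments of $\pi$ and $\tau$ coincide. Thus $\pi\sim_{n+1}\tau$ means that the main fragments coincide and the subproofs at corresponding exits are related by $\sim_n$. A mapping on $\mathcal P$ is \emph{nonexpansive} if it preserves every $\sim_n$. Such a mapping is continuous in the metric $d(\pi,\tau)=\inf\{2^{-n}\mid\pi\sim_n\tau\}$ of \cite{SS17}.

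We need two elementary facts about the calculus. The first is \emph{weakening}: an $\infty$-proof of $\Gamma\Rightarrow\Delta$ becomes one of $\Gamma,\Gamma'\Rightarrow\Delta,\Delta'$ when $\Gamma'$ and $\Delta'$ are added to all sequents of its main fragment other than the exits. Directly from the definitions, this operation preserves each $\sim_n$, and so does applying a fixed inference to $\infty$-proofs of its premises. The second fact is the following.

\begin{lem}\label{identity}
Every sequent $\Gamma,A\Rightarrow A,\Delta$ has a finite proof in $\Gi$.
\end{lem}
\begin{proof}
Use induction on $A$. For an atom or $\bot$, the sequent is initial. For $A=B\to C$, apply $(\impL)$ and then $(\impR)$ to $\Gamma,B,C\Rightarrow C,\Delta$ and $\Gamma,B\Rightarrow B,C,\Delta$. For $A=\Box B$, the induction hypothesis and $(\refl)$ give $\Gamma,\Box B\Rightarrow B,\Delta$ and $\Box B\Rightarrow B$; now apply $(\Box)$.
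\end{proof}

\section{Cut elimination}
\label{s4}
For the next three lemmas, fix $\pi\in\mathcal P$. Let its exits be
\[
\Box\Pi_1\Rightarrow A_1,\quad\dotsc,\quad\Box\Pi_k\Rightarrow A_k,
\]
and let $\pi_1,\dotsc,\pi_k$ be the subproofs at these exits. A set $T$ of formulas is \emph{closed} if, for every $i$, the inclusion $\Pi_i\subseteq T$ implies $A_i\in T$. Let $[\Pi]$ be the least closed set containing $\Pi$. It is obtained from $\Pi$ in at most $k$ steps, each adding some $A_i$ for which all of $\Pi_i$ is already present.

\begin{lem}\label{closure}
If $A\in[\Pi]$, then an $\infty$-proof of $\Box\Pi\Rightarrow A$ can be assembled from $\pi_1,\dotsc,\pi_k$ and initial sequents by finitely many weakenings and inferences of $\Gi+\cut$.
\end{lem}
\begin{proof}
Use induction on the step at which $A$ enters $[\Pi]$. If $A\in\Pi$, apply Lemma \ref{identity} and $(\refl)$. Otherwise $A=A_i$, and we already have an $\infty$-proof of $\Box\Pi\Rightarrow B$ for each $B\in\Pi_i$. Using it for both premises of $(\Box)$, we get $\Box\Pi\Rightarrow\Box B$. Weaken $\pi_i$ to $\Box\Pi,\Box\Pi_i\Rightarrow A$ and remove the members $\Box B$ of $\Box\Pi_i$ one at a time, by cuts with weakenings of $\Box\Pi\Rightarrow\Box B$.
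\end{proof}

A \emph{valuation} is a pair $(X,T)$, where $X$ is a set of atoms and $T$ is a closed set. Truth under $(X,T)$ is defined by induction on formulas. An atom is true if it belongs to $X$, the connectives $\bot$ and $\to$ have their classical truth tables, and
\[
\Box A\text{ is true}\quad\Longleftrightarrow\quad A\text{ is true and }A\in T.
\]
A valuation \emph{refutes} $\Gamma\Rightarrow\Delta$ if it makes all of $\Gamma$ true and all of $\Delta$ false.

\begin{lem}\label{sound}
No valuation refutes the root of $\pi$.
\end{lem}
\begin{proof}
Suppose that $(X,T)$ refutes the conclusion of an inference in the main fragment. We claim that it refutes a premise which is not an exit. For $(\impL)$, $(\impR)$ and $(\cut)$ this is classical logic. For $(\refl)$ it holds because the truth of $\Box A$ implies that of $A$. For $(\Box)$, the conclusion has the form $\Gamma,\Box\Pi_i\Rightarrow\Box A_i,\Delta$. All of $\Box\Pi_i$ is true, so $\Pi_i\subseteq T$ and hence $A_i\in T$. Since $\Box A_i$ is false, $A_i$ must be false, and the left premise is refuted.

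The main fragment is finite, so a refuted root would lead to a refuted initial sequent. This is impossible.
\end{proof}

A \emph{block} is a finite tree of inferences of $\Gi$, without cuts, in which every right premise of $(\Box)$ is a leaf $\Box\Pi\Rightarrow A$ with $A\in[\Pi]$, and every other leaf is an initial sequent.

\begin{lem}\label{search}
If no valuation $(X,T)$ with $\Pi\subseteq T$ refutes $\Gamma\Rightarrow\Delta$, then $\Box\Pi,\Gamma\Rightarrow\Delta$ is the root of a block.
\end{lem}
\begin{proof}
Abbreviate the assumption as $\Gamma\models_\Pi\Delta$. We use induction on the number of occurrences of $\to$ and $\Box$ in $\Gamma\Rightarrow\Delta$, for all $\Pi$ at once. Take the first of the following cases that applies.

Case 1: $\Gamma=\Gamma',A\to B$. Then $\Gamma',B\models_\Pi\Delta$ and $\Gamma'\models_\Pi A,\Delta$. Apply the induction hypothesis and $(\impL)$.

Case 2: $\Delta=A\to B,\Delta'$. Then $\Gamma,A\models_\Pi B,\Delta'$. Apply the induction hypothesis and $(\impR)$.

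Case 3: $\Gamma=\Gamma',\Box A$. If $A$ is true and belongs to $T$, then $\Box A$ is true, so $\Gamma',A\models_{\Pi,A}\Delta$. The induction hypothesis gives a block for $\Box\Pi,\Box A,\Gamma',A\Rightarrow\Delta$. Apply $(\refl)$.

Case 4: $\Delta=\Box A,\Delta'$ with $A\in[\Pi]$. If $A$ is false, then $\Box A$ is false, so $\Gamma\models_\Pi A,\Delta'$. The induction hypothesis gives a block for $\Box\Pi,\Gamma\Rightarrow A,\Delta'$. Apply $(\Box)$ with the leaf $\Box\Pi\Rightarrow A$ as its right premise.

Case 5: none of the above. Then $\Gamma$ contains only atoms and $\bot$, while $\Delta$ contains only atoms, $\bot$, and formulas $\Box A$ with $A\notin[\Pi]$. Let $X$ be the set of atoms in $\Gamma$. The valuation $(X,[\Pi])$ makes all boxed members of $\Delta$ false, yet it does not refute $\Gamma\Rightarrow\Delta$. Hence $\bot\in\Gamma$, or some atom belongs to both $\Gamma$ and $\Delta$. In either case $\Box\Pi,\Gamma\Rightarrow\Delta$ is initial.
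\end{proof}

\begin{thm}[cut-elimination]\label{main}
Every sequent provable in $\Gi+\cut$ is provable in $\Gi$. Moreover, there is a nonexpansive mapping $\E\colon\mathcal P\to\mathcal P$ that sends each $\infty$-proof to a cut-free $\infty$-proof of the same sequent and fixes the cut-free $\infty$-proofs.
\end{thm}
\begin{proof}
We first define an $\infty$-proof $\pi^\circ$ with the same root as $\pi$ and a cut-free main fragment. If the main fragment of $\pi$ is cut-free, put $\pi^\circ=\pi$. Otherwise take a block for the root of $\pi$, which exists by Lemma \ref{sound} and Lemma \ref{search} with $\Pi$ empty. Complete its right premises of $(\Box)$ by the $\infty$-proofs of Lemma \ref{closure}, and call the result $\pi^\circ$. We resolve all choices by fixed orderings of formulas and exits. Then the block, and the weakenings and inferences used to complete it, depend only on the main fragment of $\pi$.

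Now iterate. Let $\E(\pi)$ consist of the main fragment of $\pi^\circ$, continued at each exit by $\E(\rho)$, where $\rho$ is the subproof of $\pi^\circ$ at that exit. This prescription defines the $n$-fragment of $\E(\pi)$ by recursion on $n$, for all $\pi$ at once, and $\E(\pi)$ is the union of these fragments. Each of them is finite and cut-free. An infinite branch leaves all of them, so it contains infinitely many right premises of $(\Box)$. Thus $\E(\pi)$ is a cut-free $\infty$-proof of the root of $\pi$, and it equals $\pi$ if $\pi$ is cut-free.

Finally, we show by induction on $n$ that $\E$ preserves $\sim_n$. This is trivial for $n=0$. Let $\pi\sim_{n+1}\tau$, so that the main fragments coincide and $\pi_i\sim_n\tau_i$ for all $i$. Then $\pi^\circ$ and $\tau^\circ$ have the same main fragment. Their subproofs $\rho$ and $\sigma$ at a given exit are assembled from the $\pi_i$ and the $\tau_i$ by the same weakenings and inferences, so $\rho\sim_n\sigma$. The induction hypothesis gives $\E(\rho)\sim_n\E(\sigma)$, and therefore $\E(\pi)\sim_{n+1}\E(\tau)$.
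\end{proof}

\section{Ordinary and non-well-founded proofs}
\label{s5}
To obtain Theorem \ref{ordinary} as well, we need the two translations of \cite{SS17}. We include proofs to keep the paper self-contained. The first is slightly shortened, and the second follows the original argument.

\begin{lem}\label{toinf}
Every sequent provable in $\Gs+\cut$ is provable in $\Gi+\cut$.
\end{lem}
\begin{proof}
Use induction on the finite proof. Lemma \ref{identity} covers the initial sequents, and the only rule to be simulated is $(\Box_{\Grz})$. Put $D=A\to\Box A$, and let $\xi$ be an $\infty$-proof of $\Box\Pi,\Box D\Rightarrow A$. Define $\lambda$ by unfolding the diagram
\begin{gather*}
\AxiomC{$\Box\Pi,A\Rightarrow\Box A,A$}
\LeftLabel{$\impR$}
\UnaryInfC{$\Box\Pi\Rightarrow D,A$}
\AxiomC{$\Box\Pi,A\Rightarrow A$}
\AxiomC{$\lambda$}
\noLine
\UnaryInfC{$\Box\Pi\Rightarrow A$}
\LeftLabel{$\Box$}
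\BinaryInfC{$\Box\Pi,A\Rightarrow\Box A$}
\LeftLabel{$\impR$}
\UnaryInfC{$\Box\Pi\Rightarrow D$}
\LeftLabel{$\Box$}
\BinaryInfC{$\Box\Pi\Rightarrow\Box D,A$}
\AxiomC{$\xi$}
\noLine
\UnaryInfC{$\Box\Pi,\Box D\Rightarrow A$}
\LeftLabel{$\cut$}
\BinaryInfC{$\Box\Pi\Rightarrow A$}
\DisplayProof
\end{gather*}
with the two remaining leaves proved by Lemma \ref{identity}. An infinite branch either ends up in a copy of $\xi$ or passes infinitely often through the right premise marked $\lambda$. So $\lambda$ is an $\infty$-proof. Applying $(\Box)$ to a weakening of $\lambda$ and to $\lambda$ itself, we obtain $\Gamma,\Box\Pi\Rightarrow\Box A,\Delta$.
\end{proof}

\begin{lem}\label{toseq}
Every sequent provable in $\Gi$ is provable in $\Gs$.
\end{lem}
\begin{proof}
All formulas of a given cut-free $\infty$-proof belong to the finite set $F$ of subformulas of its root. For a set $\Lambda\subseteq F$, put $\Lambda^\ast=\{\Box(A\to\Box A)\mid A\in\Lambda\}$. We show that, whenever a subproof has root $\Gamma\Rightarrow\Delta$,
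\[
\Gs\vdash\Lambda^\ast,\Gamma\Rightarrow\Delta,\Sigma\qquad\text{for all $\Lambda\subseteq F$ and all $\Sigma$.}
\]
Taking $\Lambda$ and $\Sigma$ empty then proves the lemma. We use induction on $\lvert F\setminus\Lambda\rvert$, with an inner induction on the height of the main fragment of the subproof.

Initial sequents remain initial. If the last rule is $(\impL)$, $(\impR)$ or $(\refl)$, apply the inner hypothesis and the same rule. Suppose that it is $(\Box)$, with right premise $\Box\Pi\Rightarrow A$ and $\Delta=\Box A,\Delta'$.

Case 1: $A\notin\Lambda$. The outer hypothesis for the right premise and $\Lambda\cup\{A\}$ gives $\Lambda^\ast,\Box(A\to\Box A),\Box\Pi\Rightarrow A$. All members of $\Lambda^\ast$ are boxed, so $(\Box_{\Grz})$ yields the claim.

Case 2: $A\in\Lambda$. The inner hypothesis for the left premise, with $\Box A,\Sigma$ in place of $\Sigma$, gives $\Lambda^\ast,\Gamma\Rightarrow A,\Delta,\Sigma$. The sequent $\Lambda^\ast,\Gamma,\Box A\Rightarrow\Delta,\Sigma$ is initial. By $(\impL)$ we get $\Lambda^\ast,\Gamma,A\to\Box A\Rightarrow\Delta,\Sigma$. Since $\Box(A\to\Box A)\in\Lambda^\ast$, the rule $(\refl)$ yields the claim.
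\end{proof}

Applying Lemma \ref{toinf}, Theorem \ref{main} and Lemma \ref{toseq} in this order proves Theorem \ref{ordinary}.

\section{Conclusion and Future Work}
\label{s6}
The valuations serve only to show that the search in Lemma \ref{search} ends in initial sequents. The construction itself is an effective transformation of proofs: the sets $[\Pi]$ are finite and computable from the exits, so the $n$-fragment of $\E(\pi)$ is computable from the $n$-fragment of $\pi$. Furthermore, the height of each block we construct is at most the number of occurrences of $\to$ and $\Box$ in its root, whatever cuts the original fragment contained.

The iteration in Theorem \ref{main} is available in any calculus with a branch condition of the same kind \cite{SSZ}. It would be interesting to know for which of these calculi a valuation can also replace the cut reductions. The calculi of \cite{SMSa,SMSb} are natural first candidates.

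\end{document}
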